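\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Rodin's theorem for non-smooth homeomorphisms]{Rodin's theorem for non-smooth homeomorphisms: the exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Rodin's formula gives Fuglede's $p$-module, $1<p<\infty$, of the image of a family of parallel $k$-planes in $\R^n$. The formula holds for all homeomorphisms $f\in W^{1,s}$ with $f^{-1}\in W^{1,r}$ if and only if $s\geq n-j$ and $r\geq jp$ for some integer $0\leq j\leq\min\{k,n-k\}$. With no assumption on the inverse the threshold is $W^{1,n}$. The formula can fail even if $Df$ is in weak $L^n$, the Jacobian is positive almost everywhere, and every plane is mapped onto a Lipschitz graph. We also give a form of Rodin's theorem that is valid for every homeomorphism, in Euclidean spaces and on Carnot groups.
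\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $1\leq k\leq n-1$ and $d=n-k$. Let $D\subset\R^d$ and $V\subset\R^k$ be non-empty open sets, and let $f$ be a homeomorphism of $\Omega=D\times V$ onto $\Omega'\subset\R^n$. We write $z=(x,t)$ for points of $\Omega$ and $g=f^{-1}$. The sets $\sigma_x=f(\{x\}\times V)$ are called the {\it leaves}, and for a Borel set $A\subset D$ we put $\Sigma_A=\{\sigma_x\colon x\in A\}$. The curves connecting the plates of a condenser correspond to $k=1$, and the sets separating them to $k=n-1$. Throughout, $1<p<\infty$ and $1/p+1/q=1$.

The size of $\Sigma_A$ is measured by Fuglede's module \cite{Fug}.

\begin{definition}
Let $E$ be a system of Borel measures on a space $X$ with a reference measure $\m$. A Borel function $\rho\colon X\to[0,\infty]$ is admissible if $\int\rho\,d\mu\geq1$ for all $\mu\in E$. The $p$-module $M_p(E)$ is the infimum of $\int\rho^p\,d\m$ over the admissible $\rho$. A function $\rho_0$ is extremal if $\int\rho_0^p\,d\m=M_p(E)$ and $\rho_0$ is admissible for $E$ less a subsystem of module zero.
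\end{definition}

We identify a leaf with the restriction to it of the Hausdorff measure $H^k$, normalized to equal the Lebesgue measure $|\cdot|$ in $\R^k$. This restriction is non-zero by Szpilrajn's theorem \cite[Chapter VII]{HW}. In $\R^n$ the reference measure is the Lebesgue measure. For $f\in W^{1,1}_{\loc}$ let $J_f=|\det Df|$ and $J^t_f=\det(D_tf^{T}D_tf)^{1/2}$, and set
\[
\ell(x)=\int_V\Big(\frac{J^t_f}{J_f}\Big)^{q}J_f\,dt .
\]
The integrand is $0$ where $J_f^t=0$, and $+\infty$ where $J_f=0<J^t_f$.

\begin{definition}
Rodin's formula holds for $f$ if
\begin{equation}\label{rodin}
M_p(\Sigma_A)=\int_A\ell^{1-p}\,dx\qquad\text{for every Borel set }A\subset D.
\end{equation}
\end{definition}

Rodin \cite{Rodin} found this formula for $n=p=2$ and smooth $f$. Brakalova, Markina and Vasil'ev \cite[Theorems 3 and 4]{BMV} proved it for $C^1$-diffeomorphisms when $k=1$ or $k=n-1$. (Their parametrization $\mathbf u$ of the condenser can be absorbed into $f$, chart by chart.) Ciska-Niedzia\l omska and Niedzia\l omski \cite{CN} proved it for $C^1$-diffeomorphisms and all $k$, and they discuss, without settling it, how far the smoothness can be weakened. It is suggested in \cite[Section 3]{BMV} that $W^{1,1}$ suffices for curves in $\R^3$. A later version of that paper, as quoted in \cite[Theorem 1.3]{CN}, states the formula for curves when $f\in W^{1,p}$ and $J_f>0$ almost everywhere.

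The difficulty is that the right-hand side of \eqref{rodin} ignores null sets of parameters $x$, while the module need not. We show that the two Sobolev statements just mentioned are true after a null set of curves is discarded, but that for the whole family the first one is false, and the second is false for every $p<n$. Our main result, Theorem~\ref{main}, finds all pairs $(s,r)$ for which $f\in W^{1,s}_{\loc}$ and $f^{-1}\in W^{1,r}_{\loc}$ imply \eqref{rodin}. It covers all $n$, $k$ and $p$, including the endpoint exponents.

In Section~\ref{general} we compute the module and the extremal function for an arbitrary homeomorphism (Theorem~\ref{abstract}). This is the soft part of the paper. It is close to Ohtsuka's computation of extremal length in an abstract fibred space \cite{Oht}.

In Section~\ref{sobolev} we state Theorem~\ref{main} and prove its positive part. One ingredient is a bound for the rank of $Df^{-1}$ on the image of a null set. Related rank bounds are due to Oliva \cite{Oliva}. We prove the version we need, which includes the endpoint.

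In Section~\ref{examples} we construct homeomorphisms that map a null family of planes onto a family of positive module (Theorem~\ref{counter}). The construction draws on Ponomarev's map \cite{Pon} and on the laminates of Liu and Mal\'y \cite{LM}, Faraco, Mora-Corral and Oliva \cite{FMO}, and Oliva \cite{Oliva}. Those examples concern volume and rank, whereas here whole leaves have to be controlled. To bound the module from below we use a probability measure on the leaves whose barycenter is in $L^q$, as in the work of Ambrosio, Di Marino and Savar\'e \cite{ADS}.

\section{Rodin's theorem for arbitrary homeomorphisms}\label{general}

\subsection{Module of a family of fibres}

Let $X$ be a locally compact separable metric space with a Radon measure $\m$. Let $\pi\colon X\to D$ be continuous, and let $\mu_x$ be the restriction of $H^k$ to $\pi^{-1}(x)$. We assume $\mu_x\neq0$ for all $x$. A {\it disintegration} of $\m$ consists of a $\sigma$-finite Borel measure $\nu$ on $D$ and a Borel family of Radon measures $\m_x$, concentrated on $\pi^{-1}(x)$, such that $\m=\int\m_x\,d\nu(x)$. One always exists: apply the disintegration theorem to a finite measure $w\m$ with $w>0$ continuous, and divide by $w$.

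If $\mu_x$ is absolutely continuous with respect to $\m_x$, with density $h_x$ taking values in $[0,\infty]$, put $L(x)=\int h_x^q\,d\m_x$. Otherwise put $L(x)=\infty$.

\begin{theorem}\label{abstract}
The function $L$ is Borel, and for every Borel set $A\subset D$,
\[
M_p(\{\mu_x\colon x\in A\})=\int_AL^{1-p}\,d\nu .
\]
The function equal to $h_x^{q-1}/L(x)$ on $\pi^{-1}(x)$ when $x\in A$ and $L(x)<\infty$, and to zero elsewhere, is extremal.
\end{theorem}

Taking $X=\Omega'$ and $\pi=(g_1,\dots,g_d)$ gives $M_p(\Sigma_A)$ for every homeomorphism $f$. The leaves need not be rectifiable, and $\nu$ may have a singular part.

\begin{example}
Let $c$ be a homeomorphism of $D\times(a,b)$ onto an open subset of any Carnot group with its Carnot--Carath\'eodory distance. Suppose that the Haar measure there is the image of $I(x,t)\,dt\,dx$, and that almost all curves $c_x=c(x,\cdot)$ are horizontal. By Theorem~\ref{abstract}, the family of all the $c_x$ has module
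\[
\int_D\Big(\int_a^b\|\dot c_x\|_0^q\,I^{1-q}\,dt\Big)^{1-p}dx,
\]
where $\|\cdot\|_0$ is the horizontal norm. For the Heisenberg ring of \cite[Section 4]{BMV} the weight is $I=J_fr^3$, with $r$ the radial coordinate.
\end{example}

\subsection{Proof of Theorem \ref{abstract}}

Let $c(x)$ be the $p$-module of the single measure $\mu_x$ with reference measure $\m_x$. If $\mu_x$ charges an $\m_x$-null set, then $c(x)=0$. Otherwise, H\"older's inequality and its converse give $c(x)=\|h_x\|_{L^q(\m_x)}^{-p}$. In both cases $c=L^{1-p}$.

Fix a countable family $\{\varphi_i\}$ of non-negative continuous functions with compact support such that every non-negative lower semicontinuous function is an increasing limit of members of the family. By the Vitali--Carath\'eodory theorem for $\m_x$ and monotone convergence for $\mu_x$,
\begin{equation}\label{countable}
c(x)=\inf\Big\{\int\varphi_i^p\,d\m_x\colon\int\varphi_i\,d\mu_x>1\Big\}<\infty .
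\end{equation}
For compact $K$, the function $x\mapsto H^k_\delta(K\cap\pi^{-1}(x))$, defined with open covers, is upper semicontinuous. Hence $x\mapsto\mu_x(K)$ is Borel. Since $\varphi_i$ is the increasing limit of $2^{-a}\sum_{b\geq1}1_{\{\varphi_i\geq b2^{-a}\}}$ as $a\to\infty$, the function $x\mapsto\int\varphi_i\,d\mu_x$ is Borel, and so is $c$.

Every admissible $\rho$ satisfies $\int\rho^p\,d\m\geq\int_Ac\,d\nu$. Conversely, take a Borel function $e>0$ with $\int e\,d\nu<\eps$. Let $i(x)$ be the first index in \eqref{countable} with $\int\varphi_i^p\,d\m_x<c(x)+e(x)$. Then $\rho(y)=1_A(\pi(y))\varphi_{i(\pi(y))}(y)$ is Borel and admissible, and $\int\rho^p\,d\m\leq\int_Ac\,d\nu+\eps$. This proves the formula.

In particular, the fibres with $L=\infty$ have module zero. For the other fibres $\mu_x$ is a Radon measure. The martingale convergence theorem, applied along a generating sequence of partitions of $X$, provides densities $h_x(y)$ that are jointly Borel. The stated function has integral $1$ against each such $\mu_x$, $x\in A$, and its $p$-th power has integral $\int_AL^{1-p}d\nu$. \qed

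\section{Rodin's theorem in Sobolev classes}\label{sobolev}

\subsection{The range of validity}

\begin{theorem}\label{main}
Let $1\leq s,r<\infty$. Rodin's formula holds for all $D$, $V$ and all homeomorphisms $f\in W^{1,s}_{\loc}$ with $f^{-1}\in W^{1,r}_{\loc}$ if and only if
\begin{equation}\label{range}
s\geq n-j\quad\text{and}\quad r\geq jp\qquad\text{for some integer }0\leq j\leq\min\{k,n-k\}.
\end{equation}
In the case $j=0$ no assumption on $f^{-1}$ is needed, and $f\in W^{1,n}_{\loc}$ can be weakened to
\begin{equation}\label{weak}
f\in W^{1,1}_{\loc},\qquad \lim_{\lambda\to\infty}\lambda^n\,|\{z\in K\colon|Df(z)|>\lambda\}|=0
\end{equation}
for all compact $K\subset\Omega$.
\end{theorem}

For the two kinds of families treated in \cite{BMV} this reads as follows.

\begin{corollary}
For $k=1$ and for $k=n-1$, Rodin's formula holds throughout the class $f\in W^{1,s}_{\loc}$, $f^{-1}\in W^{1,r}_{\loc}$ if and only if either $s\geq n$, or $s\geq n-1$ and $r\geq p$.
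\end{corollary}

The necessity of \eqref{range} rests on the next theorem.

\begin{theorem}\label{counter}
Let $1\leq j\leq k$, $D=(0,1)^d$ and $V=(0,1)^k$. There are a homeomorphism $f$ of $\R^n$, equal to the identity outside $\Omega$, and a relatively closed null set $N\subset D$ such that
\begin{enumerate}
\item $f\in W^{1,1}(\Omega)$ and $|\{z\in\Omega\colon|Df|>\lambda\}|\leq C\lambda^{-(n-j+1)}$ for all $\lambda>0$;
\item $f^{-1}\in W^{1,r}(\Omega)$ for all $1\leq r<jp$;
\item $f$ is locally bi-Lipschitz in $(D\setminus N)\times V$, and $\det Df>0$ a.e.;
\item every leaf is the graph of a $1$-Lipschitz map $V\to\R^d$;
\item $M_p(\Sigma_N)>0$ and $\int_D\ell^{1-p}dx<M_p(\Sigma_D)\leq 1$.
\end{enumerate}
\end{theorem}

The case $j=1$ shows that the zero limit in \eqref{weak} cannot be replaced by boundedness. It also gives the counterexamples announced in the Introduction. These maps have finite distortion.

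\begin{example}
Let $f\in W^{1,n-1}_{\loc}$ be a homeomorphism of finite distortion whose distortion function is in $L^{n-1}$. Then $f^{-1}\in W^{1,n}_{\loc}$, see \cite[Chapter 5]{HK}. So Rodin's formula holds for all $k$ and all $p\leq n$.
\end{example}

\begin{example}
For surfaces in $\R^4$ and $p=2$, the formula is guaranteed exactly when $s\geq4$, or $s\geq3$ and $r\geq2$, or $s\geq2$ and $r\geq4$.
\end{example}

\subsection{Area and coarea formulas}

For a map $u$ from an open subset of $\R^n$ to $\R^j$ we write $J_ju=\det(Du\,Du^T)^{1/2}$. Matrices carry the operator norm. We use three known results.

\medskip
\noindent{\bf Theorem A} (Marcus and Mizel \cite{MM}). {\it A continuous map in $W^{1,s}_{\loc}(V,\R^n)$, $s>k$, sends null sets to $H^k$-null sets.}

\medskip
\noindent{\bf Theorem B} (Mal\'y, Swanson and Ziemer \cite[Theorem 1.1]{MSZ}). {\it If $u\in W^{1,r}_{\loc}(\Omega',\R^d)$ is continuous and $r>d$, then for all measurable $S\subset\Omega'$,}
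\[
\int_SJ_du\,dy=\int_{\R^d}H^{n-d}(S\cap u^{-1}(x))\,dx .
\]

\noindent{\bf Theorem C} (Kauhanen, Koskela and Mal\'y \cite{KKM}). {\it Let $f\in W^{1,1}(B,\R^n)$ be continuous and sense-preserving in a ball $B\subset\R^n$. If $\eps\int_B|Df|^{n-\eps}\to0$ as $\eps\to0+$, then $f$ sends null sets to null sets.}

\medskip
Consider the condition
\begin{equation}\label{lusin}
\text{for each null set $Z\subset\Omega$,}\quad H^k(\sigma_x\cap f(Z))=0\quad\text{for a.e. }x\in D.
\end{equation}
It holds if $k=1$ and $f\in W^{1,1}_{\loc}$, by absolute continuity on lines. It also holds if $f\in W^{1,s}_{\loc}$ with $s>k$, by Fubini's theorem and Theorem~A.

\begin{proposition}\label{defect}
Let $f\in W^{1,1}_{\loc}$ satisfy \eqref{lusin}. There are Borel null sets $N\subset D$ and $Z\subset\Omega$ such that, for all Borel $A\subset D$,
\[
M_p(\Sigma_A)=\int_A\ell^{1-p}\,dx+M_p(\Sigma_{A\cap N}).
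\]
In particular, Rodin's formula holds if and only if $M_p(\Sigma_N)=0$. An extremal function for $\Sigma_{A\setminus N}$ is given by
\[
\rho_0(f(x,t))=\frac1{\ell(x)}\Big(\frac{J^t_f}{J_f}\Big)^{q-1}
\]
where $x\in A\setminus N$, $(x,t)\notin Z$, $\ell(x)<\infty$ and $J_f>0$, and by $\rho_0=0$ elsewhere.
\end{proposition}

\begin{proof}
There is a Borel null set $Z$ whose complement is a countable union of Borel sets, on each of which $f$ and $Df$ agree with a $C^1$-map and its derivative \cite[3.1.16]{Fed}. By the area formula, the Lebesgue measure $\m$ on $\Omega'\setminus f(Z)$ is the image of $J_f\,dz$. In particular $J_f\in L^1_{\loc}$. Choose a Borel null set $N$ such that for $x\notin N$ the slice $\{t\colon(x,t)\in Z\}$ is null, $J_f(x,\cdot)\in L^1_{\loc}(V)$, and $H^k(\sigma_x\cap f(Z))=0$.

For $x\notin N$ let $\m_x$ be the image of $J_f(x,t)\,dt$ under $f(x,\cdot)$, and put $\m_x=0$ for $x\in N$. With $d\nu=dx$ this is a disintegration of $\m$. For $x\notin N$ the area formula shows that $\mu_x$ is the image of $J^t_f(x,t)\,dt$, so $L(x)=\ell(x)$. These $\mu_x$ vanish on $f(Z)$, so their module is the same for $\m$ as for the Lebesgue measure. Theorem~\ref{abstract} now gives the module and the extremal function of $\Sigma_{A\setminus N}$. The families $\Sigma_{A\setminus N}$ and $\Sigma_{A\cap N}$ lie in disjoint Borel sets, so their modules add.
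\end{proof}

\subsection{Two lemmas}

\begin{lemma}\label{rank}
Let $1\leq j\leq n-1$, $f\in W^{1,n-j}_{\loc}$, and $g\in W^{1,r}_{\loc}$ with $r>j$. If $Z\subset\Omega$ is a Borel null set, then all $j\times j$ minors of $Dg$ vanish a.e.\ on $f(Z)$.
\end{lemma}

\begin{proof}
The product structure of $\Omega$ plays no role here. After permuting coordinates, it suffices to treat $\det D_{y'}u$, where $u=(g_1,\dots,g_j)$ and $y=(y',y'')\in\R^j\times\R^{n-j}$.

The Radon measure $\mu(B)=\int_{g(B)}|Df|^{n-j}dz$ vanishes on $f(Z)$. Hence almost every $y_0\in f(Z)$ satisfies $\mu(B(y_0,\eps))=o(\eps^n)$ and is an $L^r$-Lebesgue point of $Du$. Suppose that $S=D_{y'}u(y_0)$ is invertible at such a point.

Let $U=B'\times B''$ be the product of the balls of radius $\eps$ about $y_0'$ and $y_0''$. By Fubini's theorem and Chebyshev's inequality, there is a set $G\subset B''$ with $|G|\geq|B''|/2$ such that, uniformly in $w\in G$,
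\[
\eps^{-j}\int_{B'}|D_{y'}u(y',w)-S|^r\,dy'=o(1).
\]
Since $r>j$, Morrey's inequality gives
\[
u(y',w)=u(y_0',w)+S(y'-y_0')+o(\eps),\qquad y'\in\overline{B'},\ w\in G.
\]
Put $\Psi(y)=(u(y),y'')$. Let $w\in G$ and $|c-u(y_0',w)|<\eps/(2|S^{-1}|)$. For small $\eps$, the linear homotopy from $\Psi$ to the affine map
\[
y\mapsto\big(u(y_0',w)+S(y'-y_0'),\,y''\big)
\]
omits the value $(c,w)$ on $\partial U$. Thus $\deg(\Psi,U,(c,w))=\pm1$. So the open set $W$ of points outside $\Psi(\partial U)$ with non-zero degree satisfies $|W|\geq c_1\eps^n$, with $c_1>0$ independent of $\eps$.

Since $f$ is a homeomorphism, the map
\[
F=\Psi\circ f=(z_1,\dots,z_j,f_{j+1},\dots,f_n)
\]
also has non-zero degree on $g(U)$ at the points of $W$. Let $F^i$ and $f^i$ be the mollifications of $F$ and $f$. Every compact subset of $W$ lies in $F^i(g(U))$ for large $i$, and $|\det DF^i|\leq|Df^i|^{n-j}$. Therefore
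\[
c_1\eps^n\leq|W|\leq\liminf_{i\to\infty}\int_{g(U)}|Df^i|^{n-j}dz=\mu(U)=o(\eps^n),
\]
a contradiction.
\end{proof}

The next lemma replaces the area formula on leaves that are not known to be rectifiable.

\begin{lemma}\label{jac}
Let $S\subset\R^n$ be compact with $H^k(S)<\infty$, and let $\Psi$ be a $C^1$-map from a neighborhood of $S$ to $\R^k$. Then $|\Psi(S)|\leq\int_SJ_k\Psi\,dH^k$.
\end{lemma}

\begin{proof}
For $\eps>0$ put $T(y)=(D\Psi(y)D\Psi(y)^T+\eps I)^{1/2}$. Then $|T(y)^{-1}D\Psi(y)|<1$. By compactness, $T(y)^{-1}\Psi$ is $1$-Lipschitz on every Borel set $S'\subset S$ of sufficiently small diameter that contains $y$. Hence $|\Psi(S')|\leq\det T(y)\,H^k(S')$. Sum over a partition of $S$, let its mesh tend to zero, and then let $\eps\to0$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{main}}

By Proposition~\ref{defect}, it suffices to verify \eqref{lusin} and to show that $M_p(\Sigma_N)=0$ for every Borel null set $N\subset D$.

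\smallskip
{\it The case $j=0$.} Maps in $W^{1,n}_{\loc}$ satisfy \eqref{weak}. Under \eqref{weak} we have $f\in W^{1,s}_{\loc}$ for all $s<n$, so \eqref{lusin} holds. Integrating the distribution function of $|Df|$ gives $\eps\int_B|Df|^{n-\eps}\to0$ for every ball $B\Subset\Omega$. After a reflection, if necessary, $f$ is sense-preserving in $B$. By Theorem~C, $|f(N\times V)|=0$. The function equal to $\infty$ on this set and to $0$ elsewhere is admissible, so $M_p(\Sigma_N)=0$.

\smallskip
{\it The case $1\leq j\leq\min\{k,d\}$.} Now $f\in W^{1,n-j}_{\loc}$ and $g\in W^{1,jp}_{\loc}$. If $j<d$, then $n-j>k$ and \eqref{lusin} holds. If $j=d$, we apply Theorem~B and Lemma~\ref{rank} to $\pi=(g_1,\dots,g_d)$. For a Borel null set $Z$ they give
\[
\int_DH^k(\sigma_x\cap f(Z))\,dx=\int_{f(Z)}J_d\pi\,dy=0,
\]
which is again \eqref{lusin}.

By countable subadditivity of the module we may assume $N\Subset D$. Fix a closed ball $B\subset V$ of radius $3\delta$, and put $K=f(\overline N\times B)$ and $S_x=f(\{x\}\times B)$. The leaves with $x\in N$ and $H^k(S_x)=\infty$ have module zero, because $\eps1_K$ is admissible for them for every $\eps>0$. We consider the remaining $x\in N$.

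Write the last $k$ components of $g$ as $(u,v)$, with $u$ taking values in $\R^j$ and $v$ in $\R^{k-j}$. Fix a smooth $\tilde v$ with $|\tilde v-v|<\delta$ on $K$; if $j=k$, these components are absent. Let $u^i$ be the mollifications of $u$, and put $\Psi_i=(u^i,\tilde v)$. For large $i$ we have $|\Psi_i(f(x,t))-t|\leq2\delta$ on $\overline N\times B$. By Brouwer's theorem, $\Psi_i(S_x)$ contains a ball of radius $\delta$. Lemma~\ref{jac} and the inequality $J_k\Psi_i\leq|D\tilde v|^{k-j}J_ju^i$ yield
\[
1\leq C\int_{S_x}J_ju^i\,dH^k,
\]
with $C$ independent of $i$ and $x$. Thus $\rho_i=C\,J_ju^i\,1_{f(N\times B)}$ is admissible. Since $Du^i\to Du$ in $L^{jp}(K)$, we have $J_ju^i\to J_ju$ in $L^p(K)$. By Lemma~\ref{rank}, $J_ju=0$ a.e.\ on $f(N\times B)$. Hence $\|\rho_i\|_p\to0$ and $M_p(\Sigma_N)=0$. \qed

\section{Null families of positive module}\label{examples}

Fix $1\leq j\leq k$ and put $\kappa=n-j+1\geq2$. We call an index $l$ {\it horizontal} if $1\leq l\leq d$, and {\it vertical} if $d<l\leq n$.

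Ponomarev's map blows up a Cantor set and is locally bi-Lipschitz off that set. The parts of a null family of leaves that lie off the Cantor set are therefore mapped into a null set, and this forces the module to vanish. So the blow-up has to be restarted on those parts, again and again. We insert a pause before each restart. Long pauses improve the integrability of $Df$ and $Df^{-1}$, but they crowd the leaves together. The exponent $jp$ comes from balancing these effects. We first prescribe the derivative as a martingale, and then realize it by maps.

\subsection{A martingale of diagonal matrices}

Let $\epsilon_{m,l}=\pm1$, $m\geq1$, $1\leq l\leq n$, be independent fair signs. Let $\mathcal F_m$ be generated by the signs up to time $m$. Let $\mathcal A_m$ be the event that all horizontal signs up to time $m$ equal $1$, so that $\Pb(\mathcal A_m)=2^{-dm}$. Given $\mathcal F_{m-1}$-measurable amplitudes $a_{m,l}\in[0,1)$, put
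\[
P_{m,l}=\prod_{i\leq m}(1+a_{i,l}\epsilon_{i,l}),\qquad
\Delta_m=\prod_{l=1}^nP_{m,l},\qquad
b_m=\frac{2^{dm}1_{\mathcal A_m}}{\prod_{l\leq d}P_{m,l}},
\]
and $P^*=\sup_{m,l}P_{m,l}$. Note that $\Delta_m$ is a martingale.

\begin{lemma}\label{mart}
The amplitudes can be chosen so that $a_{m,l}=0$ off $\mathcal A_{m-1}$ and
\begin{itemize}
\item[(a)] $\Pb(P^*>\lambda)\leq C\lambda^{-\kappa}$ for all $\lambda>0$;
\item[(b)] $\sup_m\E[\Delta_m(\min_lP_{m,l})^{-r}]<\infty$ for all $1\leq r<jp$;
\item[(c)] $\sup_m\E[\Delta_mb_m^q]<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=1/(2d(q-1))$. A large integer $w_0$ and a small number $c_0\in(0,2^{-j}]$ will be fixed below. For integers $i,u\geq1$ define
\[
w_i(u)=w_0+i+\lceil\eta u\rceil,\qquad \delta_i^{\,j}=c_0\,2^{-d(q-1)(w_0+i)} .
\]
Then $\delta_i\leq1/2$, and the $\delta_i$ decrease geometrically.

The process consists of {\it phases} followed by {\it pauses}. Phase $i$ starts at a stopping time $T_i$, with $T_1=0$. We say that the index $l$ has {\it fallen} by step $u$ if one of $\epsilon_{T_i+1,l},\dots,\epsilon_{T_i+u,l}$ equals $-1$. Put
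\[
Y_{u,l}=\begin{cases}\delta_i&\text{if $l$ has fallen by step $u$,}\\ \delta_i+(1-\delta_i)2^u&\text{otherwise,}\end{cases}
\qquad Y_u=\prod_{l=1}^nY_{u,l}.
\]
The length $L_i$ of the phase is the first $u$ by which a horizontal index, or at least $j$ vertical indices, have fallen. For $1\leq u\leq L_i$ we set $a_{T_i+u,l}=1-\delta_i/Y_{u-1,l}$. Then $P_{T_i+u,l}=P_{T_i,l}Y_{u,l}$.

A pause of $w_i(L_i)$ steps follows. If $\mathcal A_m$ holds at its end $m=T_i+L_i+w_i(L_i)$, we put $T_{i+1}=m$. Otherwise $T_{i+1}=\infty$, and there are no further phases. Outside the phases all amplitudes are zero.

Let $\E_i$ and $\Pb_i$ denote conditioning on $\mathcal F_{T_i}$ on the event $T_i<\infty$. For fixed $u$, the $Y_{u,l}$ are conditionally independent with mean one. If $L_i>u$, then all horizontal indices and at least $k-j+1$ vertical ones have not fallen by step $u$. Since $d+k-j+1=\kappa$,
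\begin{equation}\label{tail}
\Pb_i(L_i>u)\leq2^{k-\kappa u}\qquad\text{for all integers }u.
\end{equation}
If $L_i=u$ and $\mathcal A_{T_i+u}$ holds, then some $j$ vertical indices have fallen by step $u$, one of them exactly at step $u$. Summing over the choices of these indices and using independence, we get
\begin{equation}\label{end}
\E_i[Y_u;\ L_i=u,\ \mathcal A_{T_i+u}]\leq k2^k\delta_i^{\,j}\,2^{-u}.
\end{equation}
Finally, the horizontal signs all equal $1$ during $v$ steps of a pause with conditional probability $2^{-dv}$.

\smallskip
(a) By \eqref{tail}, we can choose $w_0$ so large that for all $i$,
\[
\E_i[2^{\kappa L_i};\ T_{i+1}<\infty]\leq\sum_{u\geq1}2^{k+\kappa}\,2^{-d(w_0+\eta u)}\leq\tfrac12 .
\]
Let $S$ be the total length of all phases, so that $P^*\leq2^S$. By \eqref{tail} again, for integers $u\geq0$,
\[
\Pb(S>u)\leq\sum_{i\geq1}\E\big[\Pb_i(L_i>u-L_1-\dots-L_{i-1});\ T_i<\infty\big]\leq2^{k-\kappa u}\sum_{i\geq1}2^{1-i}.
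\]
This gives (a).

\smallskip
(c) Put $W_m=\Delta_mb_m^q$. As long as $\mathcal A_m$ holds during phase $i$, we have $b_m\leq(1-\delta_i)^{-d}b_{T_i}\leq2^db_{T_i}$. In a pause $\Delta_m$ is constant, and each step multiplies $b_m$ by $2^d$ with probability $2^{-d}$, and by $0$ otherwise. So each step of a pause multiplies the conditional mean of $W_m$ by $2^{d(q-1)}$. Set
\[
\theta_i=2^{dq}k2^k\delta_i^{\,j}\sum_{u\geq1}2^{-u}\,2^{d(q-1)w_i(u)}\leq Cc_0\sum_{u\geq1}2^{-u/2},
\]
where $C=C(n,q)$, and choose $c_0$ so that $\theta_i\leq1/2$ for all $i$. By \eqref{end},
\[
\E_i[W_{T_{i+1}};\ T_{i+1}<\infty]\leq\theta_iW_{T_i}.
\]
Similarly, on $\{T_i\leq m\}$,
\[
\E_i[W_m;\ m<T_{i+1}]\leq(2^{dq}+\theta_i)W_{T_i}.
\]
Here $2^{dq}=2^{dq}\,\E_iY_{m-T_i}$ accounts for the event that the phase is still running at time $m$. Summing over $i$ gives $\E W_m\leq2(2^{dq}+1)$.

\smallskip
(b) Since $(p-1)(q-1)=1$, we have $2^{-d(w_0+i)}=(\delta_i^{\,j}/c_0)^{p-1}$. So \eqref{end} gives
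\[
\E_i[\Delta_{T_{i+1}};\ T_{i+1}<\infty]\leq C\delta_i^{\,jp}\Delta_{T_i},
\]
with $C$ independent of $i$. For $T_i\leq m<T_{i+1}$ we have $\min_lP_{m,l}\geq\delta_1\cdots\delta_i$. By optional stopping, $\E[\Delta_m;T_i\leq m]\leq\E[\Delta_{T_i};T_i<\infty]$. Hence
\[
\E\big[\Delta_m(\min_lP_{m,l})^{-r}\big]\leq\sum_{i\geq1}\delta_i^{-r}\prod_{h<i}\big(C\delta_h^{\,jp-r}\big).
\]
The ratio of consecutive terms is $C(\delta_i/\delta_{i+1})^r\delta_i^{\,jp-r}$. It tends to zero, so the series converges.
\end{proof}

\subsection{Realization by homeomorphisms}

We regard $Q=[0,1]^n$ with the Lebesgue measure as a probability space. Let $R_\beta(\xi)$ equal $1$ or $-1$ according as the $\beta$-th binary digit of $\xi$ is $0$ or $1$. For any integers $0=\beta_0<\beta_1<\cdots$, the functions $\epsilon_{m,l}(z)=R_{\beta_m}(z_l)$ are independent fair signs. The amplitudes $a_{m,l}$ of Lemma~\ref{mart} then become functions on $Q$ that are constant on the open dyadic cubes of side $2^{-\beta_{m-1}}$. Up to a null set, $\mathcal A_m=N_m\times[0,1]^k$. The sets $N_m$ are decreasing finite unions of closed cubes, and $|N_m|=2^{-dm}$.

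\begin{lemma}\label{maps}
One can choose the integers $\beta_m$, bi-Lipschitz homeomorphisms $f_m$ of $\R^n$ equal to the identity outside $Q$, and a function $\Theta\geq1$ on $Q$, with the following properties.
\begin{itemize}
\item[(a)] The maps $f_m$ and $g_m=f_m^{-1}$ converge uniformly to mutually inverse homeomorphisms $f$ and $g$, and $f=f_m$ outside $N_m\times[0,1]^k$.
\item[(b)] $\Theta$ is independent of all the signs and has finite moments of every order.
\item[(c)] Almost everywhere in $Q$ we have $Df_m=(I+E_m)\Pi_m$, where $|E_m|\leq1/(4n)$ and $\Pi_m$ is diagonal with entries
\[
\Theta^{-1}P_{m,l}\leq\Pi_{m,l}\leq\Theta P_{m,l}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Start with $f_0=\mathrm{id}$, $\Pi_0=I$ and $E_0=0$. Suppose that $\beta_{m-1}$ and $f_{m-1}$ have been chosen, and that $Df_{m-1}$ is uniformly continuous on each open dyadic cube of side $2^{-\beta_{m-1}}$. We call these cubes the {\it cells}.

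The amplitudes $a_{m,l}$ take finitely many values, so $K_m=2/(1-\max a_{m,l})$ is finite. Choose an integer $e_m$ with $n2^{1-e_m}\leq(2K_m)^{-m}$. Let $B_m$ be the set of $z\in Q$ such that, for some $l$, the digits of $z_l$ in the places $\beta_{m-1}+1,\dots,\beta_{m-1}+e_m$ are all equal. Up to a null set this is a layer along the boundaries of the cells, and $|B_m|\leq(2K_m)^{-m}$. Take a smooth function $0\leq\chi_m\leq1$ that vanishes near these boundaries and outside $Q$, and equals $1$ a.e.\ on $Q\setminus B_m$. For $\beta_m>\beta_{m-1}+e_m$ define $\Phi_m$ by
\[
\Phi_{m,l}(z)=z_l+\chi_m(z)\,a_{m,l}(z)\int_0^{z_l}R_{\beta_m}(\xi)\,d\xi,
\]
and put $f_m=f_{m-1}\circ\Phi_m$.

The function $\chi_ma_{m,l}$ is smooth and does not depend on $\beta_m$, and the integral lies in $[0,2^{-\beta_m}]$. Thus $\Phi_m$ is Lipschitz and, uniformly as $\beta_m\to\infty$,
\[
\Phi_m=\mathrm{id}+o(1),\qquad D\Phi_m=\Lambda_m+o(1),\qquad\Lambda_m=\operatorname{diag}(1+\chi_ma_{m,l}\epsilon_{m,l}).
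\]
The diagonal entries of $\Lambda_m$ lie in $[2/K_m,2]$. For large $\beta_m$ the map $\Phi_m$ is therefore strongly monotone, and hence a bi-Lipschitz homeomorphism of $\R^n$. It is the identity near the boundary of each cell, so it maps each cell onto itself.

Put $\Pi_m=\Pi_{m-1}\Lambda_m$. By the uniform continuity of $Df_{m-1}$ on the cells,
\[
Df_m=Df_{m-1}\Lambda_m+o(1)=(I+E_{m-1})\Pi_m+o(1).
\]
Since $\Pi_m^{-1}$ is bounded independently of $\beta_m$, we get $E_m=E_{m-1}+o(1)$. Take $\beta_m$ so large that, uniformly,
\[
|E_m-E_{m-1}|\leq\frac{2^{-m}}{4n},\qquad|f_m-f_{m-1}|+|g_m-g_{m-1}|\leq2^{-m}.
\]
The derivative $Df_m$ is uniformly continuous on each open dyadic cube of side $2^{-\beta_m}$, so the induction continues. For $i>m$ the map $\Phi_i$ is the identity outside $N_m\times[0,1]^k$. This proves (a).

Set $\Theta=\prod_{m\colon z\in B_m}K_m$. The $m$-th factors of $\Pi_{i,l}$ and $P_{i,l}$, $i\geq m$, agree off $B_m$, and their ratio lies in $[K_m^{-1},K_m]$ on $B_m$. This gives (c). The events $B_m$ and the signs depend on disjoint sets of digits. Hence $\Theta$ is independent of the signs, and for all $c>0$,
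\[
\E\Theta^c\leq\prod_m\big(1+K_m^c(2K_m)^{-m}\big)<\infty. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Let $f$ be the map of Lemma~\ref{maps}, and let $N=D\cap\bigcap_mN_m$. This is a relatively closed null set. Property (3) follows from parts (a) and (c) of that lemma.

\smallskip
{\it Integrability.} We have $|Df_m|\leq2\Theta P^*$. By independence and Lemma~\ref{mart}(a),
\[
\Pb(\Theta P^*>\lambda)\leq C\lambda^{-\kappa}\,\E\Theta^\kappa .
\]
So $f_m\to f$ weakly in $W^{1,s}(\Omega)$ for $1<s<\kappa$, and $|Df|\leq2\Theta P^*$ a.e. This proves (1). Next,
\[
\int_Q|Dg_m|^r\,dy=\int_Q|(Df_m)^{-1}|^rJ_{f_m}\,dz\leq C\,\E\Theta^{n+r}\;\E\big[\Delta_m(\min_lP_{m,l})^{-r}\big].
\]
For $1<r<jp$ this is bounded in $m$ by Lemma~\ref{mart}(b), and (2) follows.

\smallskip
{\it The leaves.} We have $Dg_m\circ f_m=\Pi_m^{-1}(I+E_m)^{-1}$ and $|(I+E_m)^{-1}-I|\leq1/(2n)$. So the $l$-th component of $g_m$ is non-decreasing in every direction $v$ with $v_l\geq|v|/(2n)$. The same holds for $g_l$ by uniform convergence.

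Suppose that $g_l(y)=g_l(y+v)$ and $v_l>|v|/(2n)$. Then monotonicity makes $g_l$ constant near $y+v/2$, which is impossible because $g$ is open. Hence the difference $v=(v',v'')\in\R^d\times\R^k$ of two points of one leaf satisfies $|v_l|\leq|v|/(2n)$ for all $l\leq d$. This implies $|v'|\leq|v''|$.

The set $f(\{x\}\times[0,1]^k)$, $x\in[0,1]^d$, projects onto $[0,1]^k$, because $f$ is the identity on $\partial Q$. It is therefore a $1$-Lipschitz graph over $[0,1]^k$, which proves (4). The same argument applies to $f_m$.

Let $\gamma(x,\tau)$ and $\gamma_m(x,\tau)$ be the points of these graphs over $\tau\in[0,1]^k$. If $(x_m,\tau_m)\to(x,\tau)$, then every limit point of $\gamma_m(x_m,\tau_m)$ lies on the graph for $f$ and $x$, over $\tau$, and so equals $\gamma(x,\tau)$. Thus $\gamma$ is continuous and $\gamma_m\to\gamma$ uniformly.

\smallskip
{\it The module.} Put $\omega_m=2^{dm}1_{N_m}$. A subsequence of the probability measures $\omega_m\,dx$ converges weakly to a probability measure $\nu$ on $\bigcap_mN_m$. By Lemma~\ref{maps}(c),
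\[
\omega_m\,J^t_{f_m}/J_{f_m}\leq C\Theta^db_m,\qquad J_{f_m}\leq C\Theta^n\Delta_m .
\]
Let $\rho\geq0$ be continuous on $Q$. The area formula on the leaves of $f_m$, H\"older's inequality and Lemma~\ref{mart}(c) give
\begin{align*}
\iint\rho(\gamma_m(x,\tau))\,d\tau\,\omega_m(x)\,dx
&\leq\int_Q(\rho\circ f_m)\,J^t_{f_m}\,\omega_m\,dz\\
&\leq C\|\rho\|_{L^p(Q)}\big(\E\Theta^{n+dq}\;\E[\Delta_mb_m^q]\big)^{1/q}
\leq C\|\rho\|_{L^p(Q)} .
\end{align*}
Passing to the limit, we obtain
\begin{equation}\label{plan}
\iint\rho(\gamma(x,\tau))\,d\tau\,d\nu(x)\leq C\|\rho\|_{L^p(Q)} .
\end{equation}
Thus the image of $\nu\times d\tau$ under $\gamma$ has a density in $L^q(Q)$, and \eqref{plan} holds for all Borel $\rho\geq0$. Taking $\rho=1_{\partial Q}$ shows that $\nu(\partial D)=0$, so $\nu(N)=1$.

If $\rho$ is admissible for $\Sigma_N$, then (4) gives, for every $x\in N$,
\[
1\leq\int_{\sigma_x}\rho\,dH^k\leq2^{k/2}\int\rho(\gamma(x,\tau))\,d\tau .
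\]
By \eqref{plan}, $M_p(\Sigma_N)\geq(2^{k/2}C)^{-p}>0$.

Finally, $\rho=1$ is admissible for $\Sigma_D$ by (4), so $M_p(\Sigma_D)\leq1$. By (3) and the case $j=0$ of Theorem~\ref{main}, Rodin's formula holds over the open set $D\setminus N$. Hence
\[
M_p(\Sigma_D)=\int_D\ell^{1-p}dx+M_p(\Sigma_N),
\]
and (5) follows. \qed

\subsection{Proof of necessity in Theorem \ref{main}}

Suppose that \eqref{range} fails. Then $s<n$, and there is an integer $1\leq j\leq n-1$ with $n-j\leq s<n-j+1$.

If $j\leq\min\{k,d\}$, then $r<jp$. The map of Theorem~\ref{counter} belongs to $W^{1,s}$, has its inverse in $W^{1,r}$, and violates \eqref{rodin}.

If $j>\min\{k,d\}$, then $s<e=\max\{k,d\}$, so $e\geq2$. Apply Theorem~\ref{counter} in dimension $e$, with one-dimensional leaves, with $j=1$, and with an exponent larger than $r$ in place of $p$. We obtain a homeomorphism $\psi\in W^{1,s}$ of $(0,1)^e$ with $\psi^{-1}\in W^{1,r}$ and $J_\psi>0$ a.e. The set $\psi(N\times(0,1))$ carries a family of positive module, so it has positive measure. Consequently $\alpha=\int J_\psi<1$.

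Let $D$ and $V$ be unit cubes. If $e=d$, put $f(x,t)=(\psi(x),t)$. Then $\ell^{1-p}=J_\psi$, and $\int_D\ell^{1-p}dx=\alpha$. If $e=k$, put $f(x,t)=(x,\psi(t))$. Then $\ell=\alpha$, and $\int_D\ell^{1-p}dx=\alpha^{1-p}$. In both cases $\Sigma_D$ is the family of all sets $\{x\}\times V$, whose module is $1$. So \eqref{rodin} fails. \qed

\end{document}
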